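# An elementary proof that extension sets in the bidisk are retracts

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

By a theorem of H. Cartan [2], a holomorphic function on an analytic subvariety of a domain of holomorphy extends to the whole domain. Cartan's theorem gives no control on the size of the extension, and very few sets allow the supremum norm to be preserved. In the bidisk $\mathbb D^2$ these sets were determined by Agler and McCarthy [1]. This note gives a short and elementary proof of their theorem.

Write $z,w$ for the coordinate functions. For $V\subseteq\mathbb D^2$, let $V^-$ be the closure, let $\|p\|_V=\sup_V|p|$, and let
$$V^\wedge=\{\lambda\in\mathbb C^2:\ |p(\lambda)|\le\|p\|_V\text{ for all polynomials }p\}.$$

**Definition 1.1.** The set $V$ is *relatively polynomially convex* if $V^\wedge\cap\mathbb D^2=V$. It has the *polynomial extension property* if each polynomial $p$ agrees on $V$ with some $g\in H^\infty(\mathbb D^2)$ satisfying $\|g\|_{\mathbb D^2}=\|p\|_V$.

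**Theorem 1.2** ([1, Theorem 1.20]). *Among the nonempty relatively polynomially convex subsets of $\mathbb D^2$, those with the polynomial extension property are exactly the following:*

1. *single points;*
2. *the bidisk itself;*
3. *graphs $\{(z,f(z)):z\in\mathbb D\}$ with $f:\mathbb D\to\mathbb D$ holomorphic;*
4. *graphs $\{(f(w),w):w\in\mathbb D\}$ with $f:\mathbb D\to\mathbb D$ holomorphic.*

Like the earlier proofs, ours rests on a notion from [1]. Let $d(x,y)=|x-y|/|1-\bar xy|$ be the pseudo-hyperbolic metric on $\mathbb D$.

**Definition 1.3.** Two distinct points $(z_1,w_1),(z_2,w_2)$ of $\mathbb D^2$ form a *balanced pair* if $d(z_1,z_2)=d(w_1,w_2)$.

The original proof has three main ingredients. Dilation theory shows that $V$ contains the disk through each of its balanced pairs, the Shilov idempotent theorem excludes isolated points, and the local theory of analytic varieties produces a graph. In an appendix to [1], Thomas replaced the dilation theory by a conformal mapping argument, inspired by one of Rosay.

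Kosiński and McCarthy [4, §§2–3] built a shorter proof on Thomas's idea. The simplest treatment we know is that of Kosiński and Zwonek [6, §2], who classify the Carathéodory subvarieties of the bidisk. They take $V$ to be an analytic set from the outset, and work with its irreducible components, its singular locus and its infinitesimally balanced directions. To get Theorem 1.2 along those lines one must also show that $V$ is analytic and not discrete. This is done in [4, Lemmas 2.1 and 2.2] with the Noetherian property of rings of germs and Shilov's theorem. For algebraic subvarieties, the classification of Carathéodory sets has since been carried to all polydisks [5].

The proof below differs from these in two ways. First, the Schwarz lemma and the Hahn–Banach theorem produce a representing measure (Section 2), which does the work of both the conformal mapping argument and Shilov's theorem. For a balanced pair it is a Poisson measure, and this yields the disk at once. For a general pair its Cauchy transforms exclude isolated points (Section 3), a step for which the authors of [1] remarked that they saw no elementary proof. Second, the theory of analytic sets is not needed. One function vanishing on $V$, together with Radó's theorem, produces the graph (Section 4).

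Several ideas are borrowed. Lemma 2.1, and the plan of continuing a local graph along which no pair is balanced, come from [1, §5]. The linear function in Proposition 2.3 is Thomas's, and Lemma 4.3 is the closing argument of [6, §2]. The duality between interpolation and measures is classical; see [3]. Section 3 is in effect a direct proof of a special case of Rossi's local maximum principle [7], by a subharmonicity argument in the spirit of Wermer [9]. No result of these papers is assumed.

From several variables we use only power series, Montel's theorem and the implicit function theorem. Besides first-course material, we need three textbook results (see [8]).

* **Runge.** If $K\subseteq\mathbb C$ is compact and $\mathbb C\setminus K$ is connected, every function holomorphic near $K$ is a uniform limit on $K$ of polynomials.
* **Gelfand.** In a commutative unital Banach algebra, $\lim\|x^n\|^{1/n}=\max_\chi|\chi(x)|$, where $\chi$ runs over the characters. Characters have norm one.
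* **Radó.** A continuous function on $\mathbb D$ that is holomorphic off its zero set is holomorphic on $\mathbb D$.

## 2. The extension property yields representing measures

From here until the proof of Theorem 1.2, $V$ is a nonempty relatively polynomially convex set with the polynomial extension property.

We may move $V$ by any map $\Phi$ that applies a Möbius automorphism to each coordinate and possibly exchanges the two. Indeed, if $p$ is a polynomial then $p\circ\Phi$ is a uniform limit of polynomials on the closed bidisk, and likewise for $\Phi^{-1}$. Hence $\Phi(V)^\wedge=\Phi(V^\wedge)$, and Montel's theorem transfers the extension property to $\Phi(V)$. Such maps also preserve balanced pairs and the list in Theorem 1.2.

**Lemma 2.1.** *The set $V$ is the common zero set of a family of holomorphic functions on $\mathbb D^2$. Consequently, if $G$ is a plane domain, $\varphi:G\to\mathbb D^2$ is holomorphic, and $\varphi^{-1}(V)$ has an accumulation point in $G$, then $\varphi(G)\subseteq V$.*

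*Proof.* Given $\lambda\in\mathbb D^2\setminus V$, take a polynomial $p$ with $|p(\lambda)|>\|p\|_V$ and a norm preserving extension $g$ of $p|_V$. Then $h=p-g$ vanishes on $V$ but not at $\lambda$. For the second assertion, apply the identity theorem to each $h\circ\varphi$. ∎

**Lemma 2.2.** *Suppose that $V$ contains $0$ and $\lambda=(a,b)$, where $a\ne0$ and $|b|\le|a|$. Let $s$ be a linear function with $|s|\le1$ on $\mathbb D^2$ and $s(\lambda)=a$. Then there is a probability measure $\mu$ on $V^-\cap\{|s|=1\}$ such that $\int p\,d\mu=p(\lambda)$ for all polynomials $p$.*

*Proof.* Let $g$ be a norm preserving extension of $sp|_V$. The function $t\mapsto g(t,tb/a)$ on $\mathbb D$ vanishes at $0$ and equals $a\,p(\lambda)$ at $a$. By the Schwarz lemma,
$$|p(\lambda)|\le\|sp\|_V .$$
So $sp\mapsto p(\lambda)$ is a well-defined functional of norm at most one on a subspace of $C(V^-)$. By the Hahn–Banach and Riesz theorems, there is a complex measure $\nu$ on $V^-$ with $\|\nu\|\le1$ and $\int sp\,d\nu=p(\lambda)$ for all $p$. Taking $p=1$ gives
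$$1=\int s\,d\nu\le\int|s|\,d|\nu|\le\|\nu\|\le1 .$$
Equality holds throughout, so $\mu=s\nu$ is a probability measure carried by $\{|s|=1\}$. ∎

**Proposition 2.3.** *If $V$ contains $0$ and $(a,\tau a)$, where $a\neq0$ and $|\tau|=1$, then $V$ contains the disk $\{(z,\tau z):z\in\mathbb D\}$.*

*Proof.* Apply Lemma 2.2 with $s=(z+\bar\tau w)/2$. In the closed bidisk, $|s|=1$ only on the circle $C=\{(z,\tau z):|z|=1\}$. Thus $\mu$ is a positive measure on $C$ with $\int z^n\,d\mu=a^n$ for $n\ge0$. These moments identify it as the Poisson measure of $a$, whose support is the whole circle. Hence $C\subseteq V^-$, and by the maximum principle the disk lies in $V^\wedge\cap\mathbb D^2=V$. ∎

## 3. Extension sets have no isolated points

In this section we apply Lemma 2.2 a second time, now with $s=z$.

**Proposition 3.1.** *If $V$ has more than one point, then no point of $V$ is isolated.*

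*Proof.* Suppose that $\lambda=(a,b)$ is isolated in $V$, and therefore in $V^\wedge$. Move another point of $V$ to $0$, and exchange the coordinates if necessary so that $|b|\le|a|$.

Consider the fibers $X_\zeta=\{w:(\zeta,w)\in V^\wedge\}$. The compact set $X_a$ is polynomially convex, so its complement is connected, and $b$ is an isolated point of it. By Runge's theorem there is a polynomial $q=q(w)$ with $q(b)=1$ and $|q|<\frac12$ on $X_a\setminus\{b\}$. As $V^\wedge\setminus\{\lambda\}$ is compact, there is a small circle $\Gamma\subseteq\mathbb D$ centered at $a$ such that
$$|q|<\tfrac12\ \text{ on }X_\zeta\quad\text{for every }\zeta\in\Gamma. \tag{3.2}$$

Let $\mu$ be the measure of Lemma 2.2 for $s=z$, and let $P$ be the closure of the polynomials in $C(V^-)$. Since $|z|=1$ on the support of $\mu$, each $\zeta\in\mathbb D$ defines a bounded functional on $P$ by
$$L_\zeta(p)=\int p\,\frac{z-a}{z-\zeta}\,d\mu .$$
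The functions $u_n(\zeta)=L_\zeta(q^n)$ are holomorphic on $\mathbb D$, and $u_n(a)=q(b)^n=1$.

Fix $\zeta\in\Gamma$. For every polynomial $p$ we have $L_\zeta((z-\zeta)p)=\int(z-a)p\,d\mu=0$. So $L_\zeta$ passes to the quotient of $P$ by the closed ideal generated by $z-\zeta$. A character $\chi$ of this quotient satisfies $\chi(z)=\zeta$ and $|\chi(p)|\le\|p\|_V$, so $\chi(w)\in X_\zeta$. By (3.2), $|\chi(q)|<\frac12$. Gelfand's formula now gives
$$\limsup_{n\to\infty}|u_n(\zeta)|^{1/n}\le\tfrac12\qquad(\zeta\in\Gamma). \tag{3.3}$$
(If the quotient is zero, then $L_\zeta=0$ and (3.3) is trivial.)

On $\Gamma$ we have $|u_n|\le M\|q\|_V^n$ for a constant $M$, so the functions $\frac1n\log|u_n|$ are uniformly bounded above there. They are subharmonic and vanish at $a$, so their means over $\Gamma$ are nonnegative. But by (3.3) and Fatou's lemma, the upper limit of these means is at most $\log\frac12$. This is a contradiction. ∎

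## 4. Why must $V$ be a graph?

Here a *graph* means a set of the third or fourth kind in Theorem 1.2. We show that $V$ contains a graph unless it is a point, and that it can contain nothing more unless it is the bidisk.

**Lemma 4.1.** *If $V$ has more than one point, then $V$ contains a graph.*

*Proof.* If $V$ contains a balanced pair, move one of its points to $0$ and apply Proposition 2.3. So assume that $V$ contains no balanced pair. Then for any plane domain $G$ and any injective holomorphic map $\varphi=(\varphi^1,\varphi^2):G\to V$, the function
$$d(\varphi^1(x),\varphi^1(y))-d(\varphi^2(x),\varphi^2(y)) \tag{4.2}$$
has no zero on the connected set $\{(x,y)\in G\times G:x\ne y\}$. It therefore has constant sign.

We first find a piece of a graph. Since $V\ne\mathbb D^2$, Lemma 2.1 gives a holomorphic $h\not\equiv0$ that vanishes on $V$. Some partial derivative of $h$ does not vanish identically on $V$; let $k\geq1$ be the least order of such a derivative. Replacing $h$ by a suitable derivative of order $k-1$, we may assume that $h=0$ on $V$ and $\nabla h(\lambda)\ne0$ for some $\lambda\in V$.

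Near $\lambda$, the zero set of $h$ is the image of a holomorphic embedding $\varphi$ of a disk. By Proposition 3.1 the point $\lambda$ is not isolated in $V$, so this image lies in $V$ by Lemma 2.1. After exchanging the coordinates if necessary, (4.2) is positive. Then $\varphi^1$ is injective, so the image is $\{(z,f(z)):z\in G_0\}$ for a holomorphic $f$ on a domain $G_0\subseteq\mathbb D$. Along it $h_z+h_wf'=0$, and therefore $h_w(\lambda)\ne0$.

By Zorn's lemma, extend $f$ to a holomorphic map $f:G\to\mathbb D$, where $G_0\subseteq G\subseteq\mathbb D$ is a domain and no further such extension is possible. By Lemma 2.1, $(z,f(z))\in V$ for all $z\in G$. The constancy of the sign of (4.2) gives $d(f(x),f(y))\le d(x,y)$ on $G$. Since $(\mathbb D,d)$ is complete, $f$ extends continuously to a map $G^-\cap\mathbb D\to\mathbb D$, and $h(z,f(z))=0$ on this set. Put
$$u(z)=h_w(z,f(z)),\qquad z\in G^-\cap\mathbb D .$$
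This function is continuous, is holomorphic on $G$, and is not identically zero.

We claim that $u=0$ on $\partial G\cap\mathbb D$. Suppose $u(z_0)\ne0$ at such a point $z_0$. By the implicit function theorem, the zero set of $h$ near $(z_0,f(z_0))$ is given by $w=f_1(z)$, with $f_1$ holomorphic. As $f$ is continuous at $z_0$, we have $f=f_1$ on $G\cap\Delta$ for a small disk $\Delta$ about $z_0$. So $f$ extends to $G\cup\Delta$, contrary to maximality.

Extend $u$ by zero to all of $\mathbb D$. By the claim it is continuous, so by Radó's theorem it is holomorphic. Hence $\mathbb D\setminus G$, which lies in the zero set of $u$, is discrete. Thus $f$ is continuous on $\mathbb D$ and holomorphic off a discrete set, so it is holomorphic on $\mathbb D$. Its graph lies in $V$ by Lemma 2.1. ∎

**Lemma 4.3.** *If $V$ properly contains a graph, then $V=\mathbb D^2$.*

*Proof.* We may assume that the graph is $\{(z,f(z)):z\in\mathbb D\}$ and that $0$ is a point of $V$ outside it, so $f(0)\ne0$. The function $\sigma(z)=f(z)/z$ on $\mathbb D\setminus\{0\}$ has a pole at $0$. It also takes a value of modulus less than one. Otherwise $f$ would have no zeros and $|1/f(z)|\le1/|z|$, so the maximum principle would give $|f(0)|\ge1$.

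The range of $\sigma$ is open and connected, so it contains an arc of the unit circle. For each $\tau$ in this arc, $V$ contains a point $(a,\tau a)$ with $a\neq0$. By Proposition 2.3 it then contains the disk $w=\tau z$.

If a holomorphic function on $\mathbb D^2$ vanishes on $V$, each homogeneous term of its Taylor series vanishes on infinitely many lines through $0$, and so is zero. Lemma 2.1 now gives $V=\mathbb D^2$. ∎

*Proof of Theorem 1.2.* Each set in the list is the range of a holomorphic retraction $\rho$ of $\mathbb D^2$: a constant, the identity, $(z,f(z))$ or $(f(w),w)$. For any polynomial $p$, the function $p\circ\rho$ is a norm preserving extension.

Conversely, let $V$ be relatively polynomially convex, with the polynomial extension property and with more than one point. By Lemma 4.1 it contains a graph. By Lemma 4.3 it equals either that graph or $\mathbb D^2$. ∎
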